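\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bx}{\overline{x}}
\newcommand{\by}{\overline{y}}

\title{Global Behavior of Solutions to the Second Order\\ Rational Difference Equation with Period-Two Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basu and Merino proved that every positive solution of
\[
z_{n+1}=\frac{\alpha_n+\beta_n z_n+\gamma_n z_{n-1}}{A_n+B_n z_n+C_n z_{n-1}},\qquad n=0,1,2,\dots
\]
converges to a solution of period two (possibly an equilibrium) when the coefficients are positive constants. We determine exactly when this conclusion holds for coefficients of period two.

\medskip\noindent
Theorem. {\it Every positive solution converges to a period-two solution if and only if there is no prime period-four solution, and this is decided by one explicit inequality.}

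\medskip\noindent
The inequality always holds for constant coefficients. The proof does not use computer algebra.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

The monograph of Kulenovi\'c and Ladas \cite{KL} is devoted to the equation
\begin{equation}\label{eq:main}
z_{n+1}=\frac{\alpha_n+\beta_n z_n+\gamma_n z_{n-1}}{A_n+B_n z_n+C_n z_{n-1}},\qquad n=0,1,2,\dots,\qquad z_{-1},z_0\in(0,\infty)
\end{equation}
with constant coefficients. Ladas and his collaborators conjectured that, if these constants are positive, every solution converges to the equilibrium or to a prime period-two solution. Basu and Merino \cite{BM} proved this, and also treated $A_n=0$. Like Merino's solution of the Y2K conjecture \cite{M}, their proof uses the invariant of Lyness' equation together with computer calculations.

For periodic coefficients, the global results known to us concern special cases of (\ref{eq:main}) in which several coefficients vanish. They include the following.
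\begin{itemize}
\item The equation $z_{n+1}=p_n+z_{n-1}/z_n$ with $p_n$ of period two \cite{KLO}.
\item Pielou's equation $z_{n+1}=\beta_nz_n/(1+z_{n-1})$, for period two \cite{KM} and for any period \cite{CL}, with generalizations in \cite{IN}.
\item Lyness' equation $z_{n+1}=(\alpha_n+z_n)/z_{n-1}$ with periods two and three \cite{CGM}.
\end{itemize}

Here we consider the full twelve-parameter family. Throughout,
\begin{equation}\label{eq:hyp}
\text{all six coefficients have period two,}\qquad A_n\ge0,\qquad \alpha_n,\beta_n,\gamma_n,B_n,C_n>0 .
\end{equation}
Periods need not be prime unless we say so. A period-two solution is written $(\bx,\by)$, where $\bx=z_{2n-1}$ and $\by=z_{2n}$. Set
\begin{align*}
\Gamma(x,y)&=(A_0+\gamma_0+B_0y)(A_1+\gamma_1+B_1x)+(\beta_0-B_0x)(\beta_1-B_1y),\\
\Delta_i&=C_i\beta_i^2+(A_i-\gamma_i)\beta_iB_i-\alpha_iB_i^2,\qquad i=0,1 .
\end{align*}

\begin{theorem}\label{th:1}
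Under {\rm(\ref{eq:hyp})} the following statements are equivalent.
\begin{itemize}
\item[\rm(a)] Every solution of Eq.{\rm(\ref{eq:main})} converges to a period-two solution.
\item[\rm(b)] Eq.{\rm(\ref{eq:main})} has no prime period-four solution.
\item[\rm(c)] $\Gamma(\bx,\by)\ge0$ for some (equivalently, every) period-two solution $(\bx,\by)$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:2}
Assume {\rm(\ref{eq:hyp})}.
\begin{itemize}
\item[\rm(i)] If $\Delta_0\Delta_1\ge0$, every solution of Eq.{\rm(\ref{eq:main})} converges to a period-two solution.
\item[\rm(ii)] If $\Delta_0\Delta_1<0$, there is exactly one period-two solution $(\bx,\by)$. If $\Gamma(\bx,\by)\ge0$, it attracts all solutions. If $\Gamma(\bx,\by)<0$, it is a saddle, and there is exactly one prime period-four solution up to the shift $n\mapsto n+2$.
\end{itemize}
\end{theorem}

Constant coefficients give $\Delta_0=\Delta_1$, so Theorem \ref{th:2}(i) contains both main theorems of \cite{BM}. Their conclusion can fail for period two. For instance, let $(\alpha_n,\beta_n,\gamma_n,A_n,B_n,C_n)$ equal $(1,r,1,1,1,r)$ for even $n$ and $(1,1,r,1,r,1)$ for odd $n$. Then $\Delta_0\Delta_1<0$ for $r\ne1$ and $\Gamma(1,1)=2+8r-r^2$. Thus all solutions converge to $1$ exactly when $r\le4+3\sqrt2$.

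When $\Gamma(\bx,\by)<0$, we expect every solution to converge to the period-two solution or to the period-four solution. We have not proved this.

We now reformulate the problem. Dividing numerator and denominator by $C_n$, we may assume $C_n=1$. Put $p_i=\gamma_i$ and $P_i=\beta_i/B_i$, and let
\[
f_i(s,t)=\frac{\alpha_i+B_iP_it+p_is}{A_i+B_it+s},\qquad f=f_0,\quad g=f_1 .
\]
With $x_n=z_{2n-1}$ and $y_n=z_{2n}$, Eq.(\ref{eq:main}) becomes
\begin{equation}\label{eq:sys}
x_{n+1}=f(x_n,y_n),\qquad y_{n+1}=g(y_n,x_{n+1}).
\end{equation}
Let $T$ be the map $(x_n,y_n)\mapsto(x_{n+1},y_{n+1})$. Its fixed points are the period-two solutions, and its $2$-cycles are the prime period-four solutions. Shifting $n$ by one in (\ref{eq:main}) exchanges the roles of $f$ and $g$. We use this symmetry freely.

Section \ref{sec:lit} states the two topological facts we need. Section \ref{sec:box} constructs an attracting rectangle, adapting the nested intervals of \cite[Proposition 1]{BM}. Section \ref{sec:pos} treats $\Delta_0\Delta_1>0$ with Lyapunov functions. The main one is modelled on the invariant of the period-two Lyness equation (see \cite{CGM}). Invariants of such integrable maps \cite{QRT} were used to study nonintegrable ones in \cite{ITM,M,BM}. Section \ref{sec:neg} treats $\Delta_0\Delta_1<0$. Its last lemma is in the spirit of the theorems of Coppel \cite{C} and Bonino \cite{B} on maps without $2$-cycles. The proofs are completed in Section \ref{sec:end}.

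\section{Results from the Literature}\label{sec:lit}

The first statement collects standard properties of the fixed point index \cite{GD}.

\begin{theorem}\label{th:index}
A continuous self-map $S$ of a compact rectangle has a fixed point. If $S$ is smooth, maps the rectangle into its interior, and has a fixed point at which $\det(\mathrm{Id}-DS)<0$, then it has another fixed point.
\end{theorem}

The second follows from Hopf's Umlaufsatz \cite[Chapter VII]{H} by rounding corners.

\begin{theorem}\label{th:hopf}
Let $V$ be a continuous vector field on the closed region bounded by an oriented simple polygon. Suppose that, on each closed edge, $V$ has positive inner product with the direction of that edge. Then $V$ vanishes at an interior point.
\end{theorem}

\section{Existence of an Invariant and Attracting Rectangle}\label{sec:box}

When only one of the functions $f_i$ is involved, we omit its index and write $x'=f(x,y)$ and $D=A+By+x$. Then
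\begin{gather}
\partial_xf=\frac{p-x'}{D},\qquad \partial_yf=\frac{B(P-x')}{D},\label{eq:der}\\
D(x'-p)=\alpha-pA+B(P-p)y,\qquad D(P-x')=PA-\alpha+(P-p)x.\label{eq:sgn}
\end{gather}
Hence the sign of $\partial_xf$ depends only on $y$, and that of $\partial_yf$ only on $x$. Also $|x\,\partial_xf|<f$ and $|y\,\partial_yf|<f$, and
\begin{equation}\label{eq:con}
\Lambda^{-1}<\frac{f(\lambda x,\mu y)}{f(x,y)}<\Lambda
\qquad\text{if }\lambda,\mu\ge1\text{ and }\Lambda=\max(\lambda,\mu)>1 .
\end{equation}
Define
\[
E(x,y,x')=D\cdot(x'-f(x,y))=xx'+Ax'-px-\alpha-By(P-x').
\]
For $y\ge0$, the quadratic $x\mapsto E(x,y,x)$ has one positive root $\varphi(y)$, and it has the sign of $x-\varphi(y)$ for $x>0$. Moreover
\[
E(P,y,P)=\nu:=P^2+(A-p)P-\alpha=\Delta/B^2 .
\]
Therefore $P-\varphi(y)$ and $\varphi'(y)$ have the sign of $\Delta$. We also write
\[
E(x,y,x)=B(x-P)\,(y-R(x)),\qquad R(x)=\frac{x^2+(A-p)x-\alpha}{B(P-x)} .
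\]
The fixed points of $T$ are given by $\bx=\varphi_0(\by)$, $\by=\varphi_1(\bx)$.

\begin{proposition}\label{prop:box}
At least one of the following holds.
\begin{itemize}
\item[\rm(A)] All orbits of $T$ converge to one fixed point.
\item[\rm(B)] $\Delta_0\Delta_1\neq0$, and there are compact intervals $I_0,I_1\subset(0,\infty)$ such that $f_i(I_i\times I_{1-i})\subset I_i$, every orbit eventually lies in $I_0\times I_1$, and:
\begin{itemize}
\item[\rm(i)] For each $i$, the function $P_i-x$ has the sign of $\Delta_i$ on $I_i$.
\item[\rm(ii)] For at least one $i$, the interval $I_i$ lies strictly between $p_i$ and $P_i$.
\item[\rm(iii)] Suppose $\Delta_i>0$. If $\alpha_i>p_iA_i$, then $I_i\subset(p_i,P_i)$. If $\alpha_i\le p_iA_i$, then $\min I_i>\varphi_i(0)$.
\end{itemize}
\end{itemize}
\end{proposition}

\begin{proof}
Let $2\mathcal L$ be the least of the numbers $p_i$, $P_i$ and $\alpha_i/A_i$ (for $A_i\ne0$), and let $\mathcal U=\max_i(\alpha_i/\mathcal L+P_i+p_i)$. Then $f_i>\mathcal L$ everywhere and $f_i<\mathcal U$ on $[\mathcal L,\infty)^2$. So $T$ maps $[\mathcal L,\mathcal U]^2$ into its interior, and every orbit enters this square.

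Set $I_i^0=[\mathcal L,\mathcal U]$ and $I_i^{N+1}=f_i(I_i^N\times I_{1-i}^N)$. These intervals are nested, and every orbit eventually lies in $I_0^N\times I_1^N$. By compactness, their intersections $I_i^\infty$ satisfy $I_i^\infty=f_i(I_i^\infty\times I_{1-i}^\infty)$. If one of them is a point, so is the other by (\ref{eq:con}), and (A) holds. Suppose that neither is a point. Since (i)--(iii) assert strict inequalities, it suffices to prove them for $I_i^\infty$ and then take $I_i=I_i^N$ with $N$ large. Fix $i$, omit it, and write $I_i^\infty=[m,M]$, $I_{1-i}^\infty=[m',M']$.

(i) Suppose $P\in[m,M]$. If $f(x,y)=M\ge P$, then $f(x,\cdot)$ is nonincreasing, so $f(x,m')=M$. If $f(x,y)=m\le P$, then $f(x,\cdot)$ is nondecreasing, so $f(x,m')=m$. Thus $f(\cdot,m')$ maps $[m,M]$ onto itself, contrary to (\ref{eq:con}). So $P\notin[m,M]$. As $\varphi(m')\in[m,M]$, we get $\Delta\neq0$ and (i).

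(ii) Suppose $[m,M]$ does not lie strictly between $p$ and $P$. If $\Delta>0$, then $m\le p$. Since $f$ increases in $y$, the function $f(\cdot,m')$ takes the value $m$. It is then nondecreasing, so $f(m,m')=m$. If $\Delta<0$, then $M\ge p$, and in the same way $f(m,m')=M$. In both cases (\ref{eq:con}) gives $M/m<\max(M/m,M'/m')$, that is, $M/m<M'/m'$. This cannot hold for both indices.

(iii) If $\alpha>pA$, then $(P-p)(A+x)=D(P-x')+\alpha-pA>0$, so $x'>p$ by (\ref{eq:sgn}). If $\alpha\le pA$, then $f(\cdot,0)$ is nondecreasing. Writing $m=f(x,y)$, we get $m>f(x,0)\ge f(m,0)$, so $m>\varphi(0)$.
\end{proof}

In Sections \ref{sec:pos} and \ref{sec:neg} we assume (B), write $I=I_0$, $J=I_1$, and consider orbits in $I\times J$. By (i) and (\ref{eq:der}), $f_i$ is strictly increasing there in its second argument if $\Delta_i>0$, and strictly decreasing if $\Delta_i<0$.

\section{The Equation with $\Delta_0\Delta_1>0$}\label{sec:pos}

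\begin{proposition}\label{prop:pos}
If $\Delta_0\Delta_1>0$, every orbit of $T$ converges to a fixed point.
\end{proposition}

We first prove five lemmas. For a step $x'=f(x,y)$ and a function $h$ of $x$, write $\delta h=h(x')-h(x)$.

\begin{definition}
A continuous function $c$ on $I\times J$ is \emph{dissipative for $f$} if $c\ge\delta U$ on $I\times J$ for some continuous function $U$ on $I$. It is \emph{strictly dissipative} if $U$ can be chosen so that equality holds only when $x'=x$.
\end{definition}

Both properties are unaffected by adding a term $\delta h$. The same terminology applies to $g$.

\begin{lemma}\label{lem:lyap}
Let $H$ be continuous on $I\times J$. Suppose that $H(f(x,y),y)-H(x,y)$ is dissipative for $f$, that $H(x,g(y,x))-H(x,y)$ is dissipative for $g$, and that one of them is strictly dissipative. Then every orbit converges to a fixed point.
\end{lemma}

\begin{proof}
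For suitable $U$ and $W$, the bounded function $H(x,y)-U(x)-W(y)$ does not decrease at either step of (\ref{eq:sys}). Its increments therefore tend to zero. If the $f$-step is the strict one, compactness gives $x_{n+1}-x_n\to0$. So each limit point $(x,y)$ satisfies $x=\varphi_0(y)$, and so does its image $(x,y')$. As $\varphi_0$ is injective, $y'=y$. Thus all limit points are fixed, and consecutive points of the orbit become arbitrarily close. Since $\nu_i\ne0$, the rational function $R_1\circ R_0$ has degree four, so $T$ has finitely many fixed points. Hence the orbit converges.
\end{proof}

\begin{lemma}\label{lem:refl}
Suppose $I\subset(0,\infty)$ and $xx'>\kappa$ on $I\times J$. Put $w(x)=x+\kappa/x$ and $x^*=\max(x,\kappa/x)$. Let $r,h$ be positive and continuous on $I$, with $r$ nonincreasing and $h(s)\le h(t)$ for $t>s^*$. Then $r(x)h(x')\,\delta w$ is dissipative. It is strictly dissipative if $h(s)<h(t)$ for $t>s^*$.
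\end{lemma}

\begin{proof}
Note that $x^*\in I$, that $w(x^*)=w(x)$, and that $w$ increases where $t^*=t$. Let $U(x)=\int_{\max I}^{x^*}rh\,dw$. If $x<x'$, then $x^*<x'=(x')^*$, and $r(t)h(t)\le r(x)h(x')$ for $t\in(x^*,x')$. If $x>x'$, then $(x')^*<x=x^*$, and $r(t)h(t)\ge r(x)h(x')$ for $t\in((x')^*,x)$. Integrating proves both assertions.
\end{proof}

\begin{lemma}\label{lem:B}
Suppose $I\subset(K^+,P)$, where $K^+=\max(K,0)$. Suppose that on $I\times J$ we have $xx'>KP$ and
\[
B\eta\,(P-x')=x'(x-K)+k\,\delta x
\]
with $\eta>0$ and $k\ge0$. Then $-\delta x/\eta$ is dissipative.
\end{lemma}

\begin{proof}
With $u=1/(x-K)$ and $w=x+KP/x$,
\[
-\frac{\delta x}{B\eta}\ge-\frac{(P-x')\,\delta x}{x'(x-K)}=(P+K-w(x'))\,\delta u=\delta\big((P+K-w)u\big)+u(x)\,\delta w .
\]
Apply Lemma \ref{lem:refl} with $r=u$ and $h=1$.
\end{proof}

If $I\subset(p,P)$, translating $x$ by $p$ replaces $A$, $P$, $\alpha$ by $A+p$, $P-p$, $\alpha-pA$. The step then takes the \emph{reduced form}
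\begin{equation}\label{eq:red}
x'=\frac{\alpha+BPy}{A+By+x},\qquad A,B,P>0,\quad\alpha\in\mathbb R,\quad I\subset(0,P),\quad J\subset(0,\infty).
\end{equation}
Put $K=\alpha/P-A$ and $l=\alpha/(BP)$. By (\ref{eq:sgn}), $x>K$ on $I$. Also
\begin{equation}\label{eq:id}
xx'-KP=(A+By)(P-x')>0,\qquad x'(x-K)=B(y+l)(P-x').
\end{equation}

\begin{lemma}\label{lem:A}
For a step {\rm(\ref{eq:red})}, let $-(A+B\min J)<\sigma\le K^+$ and $\xi=x-\sigma$. Then $y\,\delta(-1/\xi)$ is strictly dissipative.
\end{lemma}

\begin{proof}
Let $\sigma>0$. By (\ref{eq:id}), $(A+By)\,\delta(-1/\xi)=r(x)h(x')\,\delta(x+KP/x)$, where
\[
r(x)=\frac{x}{x-\sigma},\qquad h(x)=\frac1{P+\sigma-x-\sigma P/x}.
\]
If $t>s^*$, then $t>s$ and $st>KP\ge\sigma P$, so $h(t)>h(s)$. Lemma \ref{lem:refl} applies.

Let $\sigma\le0$. Translating $y$ leaves $K$ and $P$ unchanged, so we may assume $-\sigma\le A$. Put $\kappa=(K-\sigma)(P-\sigma)$. The second identity in (\ref{eq:id}) gives
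\[
B(y+l)\,\delta(-1/\xi)=\frac{P}{P-\sigma}\cdot\frac{\delta(\xi+\kappa/\xi)}{P-x'}
+\frac{-\sigma}{P-\sigma}\Big(\frac{\xi}{\xi'}-1\Big)-(K-\sigma)\,\delta(1/\xi).
\]
Here $\xi/\xi'-1\ge-\delta\log\xi$. By Lemma \ref{lem:refl} in the variable $\xi$, it remains to check that $\xi\xi'>\kappa$. This is clear if $K\le\sigma$. Otherwise $\alpha=P(K+A)>0$, and
\[
\frac{x-\sigma}{K-\sigma}\cdot\frac{x'-\sigma}{P-\sigma}\ge\frac{x+A}{K+A}\cdot\frac{x'}{P}=\frac{\alpha+By(P-x')}{\alpha}>1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:C}
For a step {\rm(\ref{eq:red})}, let $-l<\tau<\min J$, and put
\[
\sigma=-\tfrac12(A+B\tau),\qquad\xi=x-\sigma,\qquad\eta=y-\tau,\qquad\omega=\sigma^2+BP(l+\tau)>0 .
\]
Then $\sigma$ satisfies the hypothesis of Lemma \ref{lem:A}, and $-\delta(\xi+\omega/\xi)/\eta$ is dissipative.
\end{lemma}

\begin{proof}
We have $-(A+B\min J)<2\sigma<K$, which gives the first assertion. The step can be written $\xi\xi'-\omega=B\eta(P-x')+\sigma\,\delta\xi$. With $t=\log(\xi'/\xi)=\delta\log\xi$ and $\rho=2\sigma/(B\eta)$, it follows that
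\[
-\frac{\delta(\xi+\omega/\xi)}{B\eta}=(P-\sigma)\,\delta(1/\xi)+e^t-1-\rho(\cosh t-1).
\]
If $\sigma\le0$, the inequality $e^t-1\ge t$ finishes the proof.

Let $\sigma>0$, so that $2\sigma<K$. Put
\[
Z(t)=\sinh t-t,\qquad x^*=\max(x,KP/x),\qquad \ell(x)=\log\frac{x^*-\sigma}{x-\sigma}\ge0 .
\]
Since $e^t-1=t+Z(t)+\cosh t-1$, it suffices to prove
\begin{equation}\label{eq:Z}
Z(t)+(1-\rho)(\cosh t-1)\ge Z(\ell(x))-Z(\ell(x')).
\end{equation}
From $B\eta=2\sigma+A+By$, from (\ref{eq:id}), and from $0<2\sigma(P-x')\le KP-\sigma x'$, we obtain $0<\rho<1$ and
\begin{equation}\label{eq:rho}
\frac1\rho=1+\frac{xx'-KP}{2\sigma(P-x')}\ge1+\frac{xx'-KP}{KP-\sigma x'}=\frac{x-\sigma}{KP/x'-\sigma}.
\end{equation}
If $x'\ge x$, then $\ell(x')=0$ and $t\ge\ell(x)$, so (\ref{eq:Z}) holds. If $x'<x$, then $\ell(x)=0$ and $|t|\ge\ell(x')$, and (\ref{eq:rho}) gives $\rho\le e^{\ell(x')-|t|}$. As $e^{-v}(\cosh v-1)$ increases for $v\ge0$,
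\[
Z(|t|)-Z(\ell(x'))=\int_{\ell(x')}^{|t|}(\cosh v-1)\,dv\le(\cosh t-1)\big(1-e^{\ell(x')-|t|}\big)\le(1-\rho)(\cosh t-1).
\]
This is (\ref{eq:Z}), because $Z$ is odd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pos}]
By Proposition \ref{prop:box}(ii) and (iii), after exchanging $f$ and $g$ if necessary, one of three cases occurs. In each we give a function $H$ for Lemma \ref{lem:lyap}.

\medskip\noindent{\it Case 1: $\Delta_0,\Delta_1<0$ and $J\subset(P_1,p_1)$.}
Let $s=x-P_0>0$ and $Q=s^2-\nu_0>0$, and take $H=y/Q(x)$. With $\mu=P_0+(A_0-p_0)/2$, the $f$-step reads
\[
ss'+\nu_0+(\mu+\tfrac12B_0y)(s+s')+\tfrac12(A_0+p_0+B_0y)\,\delta s=0 .
\]
Multiplying by $\delta s/(Q(x)Q(x'))$ gives
\[
\tfrac12B_0\,y\,\delta(1/Q)=-\delta\Big(\frac{s+\mu}{Q}\Big)+\frac{(A_0+p_0+B_0y)(\delta s)^2}{2Q(x)Q(x')},
\]
which is dissipative.

Now let $y'=g(y,x)\neq y$. As $g(\cdot,x)$ is increasing, $g(t,x)-t$ has the sign of $y'-y$ for $t$ between $y$ and $y'$. Hence so does $R_1(t)-x$. Extend $1/Q$ from $I$ to a continuous, strictly decreasing function $q$ on $\mathbb R$. Then $(y'-y)q(x)>\int_y^{y'}q(R_1(t))\,dt$, which is strict dissipativity for $g$.

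\medskip\noindent{\it Case 2: $\Delta_0,\Delta_1>0$, $\alpha_0\le p_0A_0$ and $J\subset(p_1,P_1)$.}
Take $H=-x/y$. Let $r_1=\varphi_0(0)$ and $r_2<0$ be the roots of $E_0(r,0,r)$. Then $r_1<\min I$, and $r_1\le p_0$ because $E_0(p_0,0,p_0)=p_0A_0-\alpha_0\ge0$. The $f$-step reads
\[
B_0y(P_0-x')=(x'-r_1)(x-r_2)+(p_0-r_1)\,\delta x .
\]
After translating $x$ by $r_1$, Lemma \ref{lem:B} with $K=r_2-r_1<0$ shows that $-\delta x/y$ is dissipative. After translating $y$ by $p_1$, Lemma \ref{lem:A} applies to $g$ with $\sigma=-p_1$. It shows that $x\,\delta(-1/y)$ is strictly dissipative.

\medskip\noindent{\it Case 3: $\Delta_i>0$ and $\alpha_i>p_iA_i$ for both $i$.}
Translate $x$ by $p_0$ and $y$ by $p_1$. Both steps are then in reduced form with $\alpha_i>0$. From now on $A_i,K_i,l_i$ refer to these forms, so $l_i>0$. By Theorem \ref{th:index} there is a point $(\sigma,\tau)\in[-l_1,K_0^+]\times[-l_0,K_1^+]$ with
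\[
\sigma=\max\{-\tfrac12(A_0+B_0\tau),-l_1\},\qquad\tau=\max\{-\tfrac12(A_1+B_1\sigma),-l_0\}.
\]
Note that $\sigma<\min I$ and $\tau<\min J$. Put $\xi=x-\sigma$ and $\eta=y-\tau$.

If $\sigma>-l_1$ and $\tau>-l_0$, then Lemma \ref{lem:C} applies to both steps, with constants $\omega_0,\omega_1>0$. Take
\[
H=-\frac{\omega_1\xi^2+\omega_0\eta^2+\omega_0\omega_1}{\xi\eta}.
\]
Its increment in the $f$-step is $-\omega_1\delta(\xi+\omega_0/\xi)/\eta+\omega_0\eta\,\delta(-1/\xi)$. This is strictly dissipative by Lemmas \ref{lem:A} and \ref{lem:C}. The $g$-step is symmetric.

Otherwise we may assume $\tau=-l_0$, and we take $H=-x/\eta$. Lemma \ref{lem:B} with $k=0$ applies to $f$ by (\ref{eq:id}). Lemma \ref{lem:A} applies to $g$, since $0>\tau\ge-\frac12(A_1+B_1\sigma)$ implies $\tau>-(A_1+B_1\min I)$.
\end{proof}

\section{The Equation with $\Delta_0\Delta_1<0$}\label{sec:neg}

By symmetry we assume $\Delta_0>0>\Delta_1$. Then $\varphi_0$ increases and $\varphi_1$ decreases, so $T$ has exactly one fixed point $(\bx,\by)$. We have $I\subset(0,P_0)$ and $J\subset(P_1,\infty)$. On the rectangle, $f$ increases in $y$ and $g$ decreases in $x$.

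\begin{proposition}\label{prop:neg}
If $\Gamma(\bx,\by)\ge0$, every orbit of $T$ converges to $(\bx,\by)$.
\end{proposition}

The first lemma excludes $2$-cycles and certain relaxed $2$-cycles.

\begin{lemma}\label{lem:cyc}
Let $u_1<u_2$ in $I$ and $v_1,v_2\in J$ satisfy
\[
u_2=f(u_1,v_1),\qquad v_2=g(v_1,u_2),\qquad u_1=f(u_2,v_2),\qquad v_1\le g(v_2,u_1).
\]
If the last inequality is strict, assume also that $v_2<p_1$ and $\alpha_1>p_1A_1$. Then $\Gamma(\bx,\by)<0$. Moreover, $T$ has at most one $2$-cycle, and it has none if $\Gamma(\bx,\by)\ge0$.
\end{lemma}

\begin{proof}
Put $\kappa_i=(A_i+p_i)/B_i$, $a=P_0+\kappa_1$ and $b=P_1+\kappa_0$. For $t>0$ define $X=X(t)$ and $Y=Y(t)$ by
\begin{equation}\label{eq:XY}
Y+\kappa_0=t(P_0-X),\qquad Y-P_1=t(X+\kappa_1).
\end{equation}
Then $P_0-X=\frac12(a+b/t)$ and $Y-P_1=\frac12(at-b)$, so $X$ and $Y$ increase with $t$. Let
\begin{align*}
N_0(t)&=E_0(X,Y,X)=\nu_0-2(P_0-p_0)(P_0-X)+(1-B_0t)(P_0-X)^2,\\
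N_1(t)&=E_1(Y,X,Y)=\nu_1+2(P_1-p_1)(Y-P_1)+(1+B_1/t)(Y-P_1)^2,\\
q(t)&=(t+B_1)N_0(t)-(1/t-B_0)N_1(t).
\end{align*}
Since $(P_0-X)^2-(Y-P_1)^2/t^2=ab/t$, expansion gives
\[
q(t)=\big[\nu_0-a(P_0+A_0+B_0p_1)\big]t+\text{const}+\big[b(P_1+A_1+B_1p_0)-\nu_1\big]/t .
\]
The first bracket is negative because $\nu_0<P_0(P_0+A_0)$, and the second is positive. So $q$ is strictly decreasing.

\medskip\noindent{\it Step 1: there is $t>0$ with $X(t)>0$, $N_1(t)>0$ and $q(t)\ge0$.}
Subtracting the equations $E_0(u_1,v_1,u_2)=0$ and $E_0(u_2,v_2,u_1)=0$ shows that
\[
t:=\frac{v_1+\kappa_0}{P_0-u_1}=\frac{v_2+\kappa_0}{P_0-u_2}>0 .
\]
For this $t$ we can write $u_j=X+s_j$ and $v_j=Y-ts_j$, with $s_1<s_2$. By (\ref{eq:XY}),
\begin{align*}
0=E_0(u_1,v_1,u_2)&=N_0+(A_0+B_0Y+X)(s_1+s_2)+(1-B_0t)s_1s_2,\\
0=E_1(v_1,u_2,v_2)&=N_1-t(Y-p_1)(s_1+s_2)+t^2s_1s_2-B_1ts_2^2 .
\end{align*}
Exchanging $s_1$ and $s_2$ in the second expression gives $B_1t(s_2^2-s_1^2)=E_1(v_2,u_1,v_1)\le0$. Thus $h:=-(s_1+s_2)\ge0$, with $h=0$ exactly when $v_1=g(v_2,u_1)$. In particular $X=\frac12(u_1+u_2+h)>0$. With $D=A_0+B_0v_2+u_2$, the two equations become
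\[
N_0=hD+(1-B_0t)s_2^2,\qquad N_1=t\big[h(p_1-v_2)+(t+B_1)s_2^2\big].
\]
Hence
\[
q(t)=h\big[(t+B_1)D-(1-B_0t)(p_1-v_2)\big].
\]
If $h=0$, then $s_2>0$, $N_1>0$ and $q(t)=0$. If $h>0$, the additional assumptions give $N_1>0$ and
\[
0<(p_1-v_2)v_1=A_1v_2-\alpha_1+B_1u_2(v_2-P_1)<B_1u_2v_2<B_1Dv_1,
\]
so $q(t)>0$.

\medskip\noindent{\it Step 2: $\Gamma(\bx,\by)<0$.}
On $(P_1,\infty)$ the function $R_1$ decreases strictly from $+\infty$, because $\nu_1<0$. Also $N_1=B_1(Y-P_1)(X-R_1(Y))$, and $Y(t)>P_1$ by (\ref{eq:XY}). So there is $t_1<t$ with $Y(t_1)>P_1$, $N_1(t_1)=0$ and $N_1>0$ on $(t_1,t]$. On $[t_1,t)$ we have $q>0$.

Suppose $X(t')=0$ for some $t'\in[t_1,t)$. At $t'$, (\ref{eq:XY}) gives $t'A_1/B_1<Y<t'P_0$. Hence
\[
0\le N_1<Y(Y+A_1)<P_0Y(t'+B_1),\qquad N_0<-B_0P_0Y .
\]
Then $q(t')\le(t'+B_1)N_0+B_0N_1<0$, a contradiction. Therefore $X(t_1)>0$.

At $t_1$ we now have $Y=\varphi_1(X)$. We also have $X>\varphi_0(Y)$, since $q(t_1)>0$ means $N_0(t_1)>0$. So $\bx<X(t_1)$ and $\by>Y(t_1)$. Consequently
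\[
\frac{\by+\kappa_0}{\by-P_1}\cdot\frac{\bx+\kappa_1}{P_0-\bx}<\frac{Y(t_1)+\kappa_0}{Y(t_1)-P_1}\cdot\frac{X(t_1)+\kappa_1}{P_0-X(t_1)}=1,
\]
which says that $\Gamma(\bx,\by)<0$.

\medskip
Finally, a $2$-cycle lies in $I\times J$. Its two points have different first coordinates, as $f$ is injective in $y$. It thus gives a quadruple as above with $h=0$. Then $q(t)=0$ determines $t$, and $N_1=t(t+B_1)s_2^2$ determines $s_2=-s_1>0$.
\end{proof}

\begin{lemma}\label{lem:small}
If $\bx\le p_0$ and $\by\le p_1$, every orbit converges to $(\bx,\by)$.
\end{lemma}

\begin{proof}
Rescale $x$ and $y$ separately so that $\bx=\by=1$. In this proof we use the coefficients of (\ref{eq:main}) after rescaling, without requiring $C_i=1$. Then $\alpha_i+\beta_i+\gamma_i=A_i+B_i+C_i$, and
\[
a:=\gamma_0-C_0\ge0,\quad b:=\beta_0-B_0>0,\quad c:=B_1-\beta_1>0,\quad d:=\gamma_1-C_1\ge0 .
\]
Let $\theta=\min(1,d/c)$, $\lambda=1-\theta$ and $U(x)=x+\lambda/x-\theta\log x$. The function $U$ is convex, and $U'(x)=(x-1)(x+\lambda)/x^2$. Write $(x',y')=T(x,y)$. The $f$-step reads
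\begin{equation}\label{eq:fstep}
b(y-x')=a(x'-x)+L\,(x'-1),\qquad L=\alpha_0+B_0y+C_0x\ge\alpha_0 .
\end{equation}
Multiplying by $U'(x')$ and using convexity gives
\begin{equation}\label{eq:U1}
b\,U'(x')(y-x')\ge a\,(U(x')-U(x))+\alpha_0(x'-1)U'(x').
\end{equation}
We claim that, with $k=1$ if $c\ge d$ and $k=c/d$ otherwise,
\begin{equation}\label{eq:U2}
k\,U'(x')(y-x')\le U(y)-U(y').
\end{equation}
Direct expansion shows that, for $w>0$ and $\hat y=(\theta y+\lambda)/w$,
\begin{equation}\label{eq:U3}
U(y)-U(\hat y)-U'(w)(y-w)=\frac\lambda y\Big(\frac yw-1\Big)^2+\theta\Big(\frac y{\hat y}-1-\log\frac y{\hat y}\Big)\ge0 .
\end{equation}
If $c\ge d$, take $w=x'$. Then $y'=(L'+cw\hat y)/(L'+cw)$ with $L'=A_1+\beta_1x'+C_1y$.

If $c<d$, take $w=1+k(x'-1)$. Then $y'=(L'+dw\hat y)/(L'+dw)$ with $L'=\alpha_1+\beta_1x'+C_1y$. In this case $\lambda=0$ and $w$ lies between $1$ and $x'$, so
\[
k\,U'(x')(y-x')=(w-1)(y/x'-1)\le(w-1)(y/w-1)=U'(w)(y-w).
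\]
In both cases $y'$ lies between $1$ and $\hat y$, so $U(y')\le U(\hat y)$. Now (\ref{eq:U3}) yields (\ref{eq:U2}).

By (\ref{eq:U1}) and (\ref{eq:U2}), the function $kaU(x)+bU(y)$ decreases under $T$ by at least $k\alpha_0(x'-1)U'(x')$. Hence $x_n\to1$, and then $y_n\to1$ by (\ref{eq:fstep}).
\end{proof}

For the remaining lemmas fix an orbit, and let $\Omega$ be its limit set. It is compact and $T(\Omega)=\Omega$. Let $m,M$ be the extreme values of $x$ on $\Omega$, and $m',M'$ those of $y$.

\begin{lemma}\label{lem:low}
If $\bx>p_0$, then $m>p_0$.
\end{lemma}

\begin{proof}
Suppose $m\le p_0$. By Proposition \ref{prop:box}(ii), $J\subset(P_1,p_1)$, so $g$ increases in $y$. Therefore $M'\le g(M',m)$, that is, $M'\le\varphi_1(m)$.

Write $m=f(x,y)$ with $(x,y)\in\Omega$. As $m\le p_0$, the function $f(\cdot,y)$ is nondecreasing, so $m\ge f(m,m')$. Hence $\varphi_0(m')\le m<\bx$, and $m'<\by$.

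Next choose $(x,y)\in\Omega$ with image $(x',m')$. Then $g(m',x')\le m'<\by$, so $\varphi_1(x')<\by$ and $x'>\bx>p_0$. Thus $f(\cdot,y)$ is decreasing, and (\ref{eq:con}) gives
\[
x'\le f(m,y)\le\frac y{m'}f(m,m')\le\frac{ym}{m'},\qquad
m'=g(y,x')>\frac m{x'}\,g(y,m)\ge\frac{m'}y\,g(y,m).
\]
So $y>g(y,m)$, that is, $y>\varphi_1(m)\ge M'$. This is impossible.
\end{proof}

\begin{lemma}\label{lem:high}
If $\Gamma(\bx,\by)\ge0$ and $M'\ge p_1$, then $\Omega=\{(\bx,\by)\}$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:box}(ii), $I\subset(p_0,P_0)$, so $f$ decreases in $x$. Let $I^-$ be the set of $x\in I$ at which $\alpha_1-p_1A_1+B_1(P_1-p_1)x\ge0$. By (\ref{eq:der}) and (\ref{eq:sgn}), these are the $x$ for which $g(\cdot,x)\ge p_1$, or equivalently for which $g(\cdot,x)$ is nonincreasing. Since $g$ decreases in $x$, the set $I^-$ is an initial segment of $I$. Take an orbit $(x_n,y_n)_{n\in\mathbb Z}$ in $\Omega$ with $y_0=M'$. Then $x_0\in I^-$.

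\medskip\noindent{\it Step 1: either $\Omega=\{(\bx,\by)\}$ or $x_0<\bx$.}
Suppose $x_0\ge\bx$. Then $G=g(\cdot,\bx)$ is nonincreasing. If $M'>\by$, we get successively
\[
G(y_{-1})\ge M',\qquad y_{-1}<\by,\qquad x_{-1}<\bx,\qquad y_{-1}\ge G(y_{-2})\ge G(M').
\]
Thus $G(G(M'))\ge M'>\by=G(\by)$, contrary to (\ref{eq:con}). So $M'\le\by$. For $(x,y)\in\Omega$ with image $(x',y')$ we then have $g(y,x')\le\by\le G(y)$, so $x'\ge\bx$. Hence $x\ge\bx$ and $y\le\by$ throughout $\Omega$. As $f(x,y)\ge\bx$ there, $\Omega=\{(\bx,\by)\}$.

We now assume $x_0<\bx$ and derive a contradiction.

\medskip\noindent{\it Step 2: if $x_n\le x_0$ and $y_{n-2}\le y_n$, then $x_{n-2}<x_n$.}
Suppose not. Then $(u_1,v_1,u_2,v_2)=(x_n,y_{n-2},x_{n-1},y_{n-1})$ satisfies $u_1\le x_0$ and
\[
u_2\le f(u_1,v_1),\qquad v_2\ge g(v_1,u_2),\qquad u_1\ge f(u_2,v_2),\qquad v_1\le g(v_2,u_1).
\]
Among all points of $(I\times J)^2$ satisfying these five inequalities, choose one that maximizes $u_2-u_1+v_1-v_2$. Replacing the left side of any one of the first three displayed inequalities by its right side preserves all five. So these three are equalities. If $u_2\in I^-$, the same argument applies to the fourth. We then get a $2$-cycle, since $u_1<\bx$, contrary to Lemma \ref{lem:cyc}. If $u_2\notin I^-$, then $u_1<u_2$ and $v_2<p_1$. The affine function defining $I^-$ is then decreasing and is nonnegative at $u_1$, so $\alpha_1>p_1A_1$. This again contradicts Lemma \ref{lem:cyc}.

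\medskip\noindent{\it Step 3: if $x_n\le x_0$ and $y_n\le y_{-2}$, then $y_{n-2}\le y_n$.}
Suppose $y_{n-2}>y_n$. Then $g(y_{n-1},x_n)=y_n<y_0\le g(y_{-1},x_n)$, so $y_{-1}<y_{n-1}$. Since $f(x_{-1},y_{-1})\ge f(x_{n-1},y_{n-1})$, we get $x_{-1}<x_{n-1}$, and hence $y_{-1}\ge g(y_{-2},x_{n-1})$. Two applications of (\ref{eq:con}) give
\[
\frac{y_0}{y_n}<\frac{y_{n-1}}{y_{-1}}\le\max\Big(\frac{y_{n-2}}{y_{-2}},\frac{y_{-2}}{y_{n-2}}\Big).
\]
This is impossible, because $y_{-2}$ and $y_{n-2}$ lie in $[y_n,y_0]$.

\medskip
We have $y_{-2}\le y_0$. By induction, Steps 2 and 3 show that $x_{-2j}$ and $y_{-2j}$ are nonincreasing in $j\ge0$. Their limit is a fixed point of $T^2$ with first coordinate less than $\bx$. It is therefore a point of a $2$-cycle, contrary to Lemma \ref{lem:cyc}.
\end{proof}

\begin{lemma}\label{lem:stair}
If $T$ has no $2$-cycle, $m>p_0$ and $M'<p_1$, then $\Omega=\{(\bx,\by)\}$.
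\end{lemma}

\begin{proof}
By (\ref{eq:der}) and (\ref{eq:sgn}), there is a compact interval $I'\subset I\cap(p_0,P_0)$, containing $x_n$ for all large $n$, such that $g(\cdot,t)$ is strictly increasing on $[0,\infty)$ for every $t\in I'$. Discard finitely many terms of the orbit. On $I'\times I'$ define
\[
\Phi(s,t)=\frac{st+A_0t-p_0s-\alpha_0}{B_0(P_0-t)},\qquad
W(s,t)=g\big(\max(\Phi(s,t),0),\,t\big)-\Phi(t,s).
\]
Thus $\Phi(s,t)$ is the solution $y$ of $f(s,y)=t$. It increases strictly in $s$ because $t>p_0$, and strictly in $t$ by (\ref{eq:sgn}).

Consider the vector field $V(s,t)=(W(s,t),W(t,s))$. At a zero of $V$, both $\Phi(s,t)$ and $\Phi(t,s)$ are positive, and $T$ exchanges $(s,\Phi(s,t))$ and $(t,\Phi(t,s))$. So $V$ has no zeros with $s\ne t$.

For $t=x_{n+1}$ we have $y_n=\Phi(x_n,t)$ and $y_{n+1}=\Phi(t,x_{n+2})$. Hence
\[
W(s,t)=\big[g(\max(\Phi(s,t),0),t)-g(\Phi(x_n,t),t)\big]+\big[\Phi(t,x_{n+2})-\Phi(t,s)\big].
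\]
If $x_{n+2}\ne x_n$, then $W(s,x_{n+1})$ therefore has the strict sign of $x_{n+2}-x_n$ for all $s$ in the closed interval with these endpoints. By compactness, it is bounded away from zero when $|x_{n+2}-x_n|$ is.

It follows that $V$ has positive inner product with the direction of each nondegenerate closed edge of the staircase
\[
(x_0,x_1),\ (x_2,x_1),\ (x_2,x_3),\ (x_4,x_3),\ \dots
\]
The field $V$ commutes with reflection in the diagonal. We may therefore fold the staircase into the triangle $\{s\le t\}$ and keep this property.

Suppose that $x_{n+2}-x_n$ does not tend to zero. Then infinitely many edges of the folded path have a common direction $e$ and converge to a nondegenerate segment, near which $V\cdot e>0$. Take two such edges very close to the segment. Follow the path from the end of the earlier edge to the beginning of the later one, and close it by a straight edge. This edge is close to the limiting segment and its direction is close to $e$.

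We obtain a closed polygonal path in the triangle such that $V$ has positive inner product with the direction of each edge. No two edges overlap in opposite directions, so the path contains a simple closed polygon with the same orientation of edges. By Theorem \ref{th:hopf}, $V$ vanishes in the interior of the triangle, a contradiction.

Hence $x_{n+2}-x_n\to0$, and so $y_{n+2}-y_n\to0$. Every point of $\Omega$ is then fixed by $T^2$, and thus equals $(\bx,\by)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:neg}]
If $\bx\le p_0$, then $\by<p_1$ by Proposition \ref{prop:box}(ii), and Lemma \ref{lem:small} applies. If $\bx>p_0$, then $m>p_0$ by Lemma \ref{lem:low}, and $T$ has no $2$-cycle by Lemma \ref{lem:cyc}. Apply Lemma \ref{lem:high} if $M'\ge p_1$, and Lemma \ref{lem:stair} if $M'<p_1$.
\end{proof}

\section{Proof of Theorems \ref{th:1} and \ref{th:2}}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{th:2}]
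Part (i) follows from Propositions \ref{prop:box} and \ref{prop:pos}.

In part (ii) the fixed point is unique, because $\varphi_0$ and $\varphi_1$ are monotone in opposite directions. If $\Gamma(\bx,\by)\ge0$, it attracts all orbits by Propositions \ref{prop:box} and \ref{prop:neg}.

Let $\Gamma(\bx,\by)<0$. The characteristic polynomial of $DT(\bx,\by)$ is
\[
\chi(\lambda)=(\lambda-\partial_xf)(\lambda-\partial_yg)-\lambda\,\partial_yf\,\partial_xg .
\]
At the fixed point, $|\partial_xf|<1$, $|\partial_yg|<1$ and $\partial_yf\,\partial_xg<0$. So $\chi(1)>0$. By (\ref{eq:der}),
\[
\chi(-1)=\frac{\Gamma(\bx,\by)}{(A_0+B_0\by+\bx)(A_1+B_1\bx+\by)}<0 .
\]
Thus one eigenvalue is less than $-1$ and the other lies in $(-1,1)$, so the fixed point is a saddle. Moreover $\det(\mathrm{Id}-DT^2)=\chi(1)\chi(-1)<0$ there. Theorem \ref{th:index}, applied to $T^2$ on $[\mathcal L,\mathcal U]^2$, gives a $2$-cycle of $T$. Alternative (B) of Proposition \ref{prop:box} must then hold, and the $2$-cycle is unique by Lemma \ref{lem:cyc}.
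\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
A period-two solution exists by Theorem \ref{th:index}. At any such solution, $\beta_0-B_0\bx$ has the sign of $\Delta_0$ and $\beta_1-B_1\by$ has the sign of $\Delta_1$. If $\Delta_0\Delta_1\ge0$, then $\Gamma(\bx,\by)>0$, and (a), (b), (c) all hold by Theorem \ref{th:2}(i). If $\Delta_0\Delta_1<0$, Theorem \ref{th:2}(ii) shows that all three hold when $\Gamma(\bx,\by)\ge0$ and that all three fail when $\Gamma(\bx,\by)<0$.
\end{proof}

\end{document}
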